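\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ep}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Elliptic Quasimap Invariants without Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the mirror theorem of Kim and Lho for genus one quasimaps to
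Calabi-Yau complete intersections in projective spaces. Riemann-Roch reduces each invariant
to one cyclic contour integral, which we evaluate as a sum of traces of integral operators
on the circle. The proof needs neither torus localization nor the genus zero mirror theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^{n-1}$ be a nonsingular complete intersection of multidegree
$(l_1,\dots,l_r)$, where the $l_a$ are positive integers with
\[ l_1+\dots+l_r=n . \]
We regard $X$ as the GIT quotient of its affine cone by $\CC^*$, and put
\[ N:=n-r=\dim X+1,\qquad \kappa:=\prod_{a=1}^r l_a^{l_a}. \]
The moduli space $Q_{1,0}(X,d)$ of $0+$-stable quasimaps of genus one and degree $d$ carries
a virtual class of dimension zero \cite{CKM}. Our subject is the series
\[ \lan\;\ran^{0+}_{1,0}:=\sum_{d\ge1}q^d\deg[Q_{1,0}(X,d)]^{\vir}. \]

Write $D:=q\frac{d}{dq}$ and consider the $I$-function
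\[ I(u,q):=\sum_{d\ge0}q^d\,
\frac{\prod_{a=1}^r\prod_{m=1}^{l_ad}(l_au+m)}{\prod_{m=1}^d(u+m)^n}\in\QQ[[u,q]]. \]
Define $B_k\in\QQ[[u,q]]$ and $C_k\in1+q\QQ[[q]]$ recursively by
\begin{equation}\label{Birk}
B_0:=I,\qquad B_k=C_ku^k+O(u^{k+1}),\qquad B_{k+1}:=(u+D)\frac{B_k}{C_k}.
\end{equation}
For $k<n$ these $C_k$ are the constants of \cite{KL}. There the recursion is run with $H+zD$,
starting from the specialized equivariant $I$-function, whose denominators are products of
the factors $(H+mz)^n-\lambda_0^n$. That function is $I(H/z,q)+O(z^{-n})$, so its $k$-th
transform is $z^kB_k(H/z,q)+O(z^{k-n})=C_kH^k+O(1/z)$.

We give a new proof of the following theorem.

\begin{Thm}[{Kim and Lho \cite[Theorem 1.1]{KL}}]\label{Main}
\begin{multline*}
\lan\;\ran^{0+}_{1,0}=-\frac{3(n-1-r)^2+n-r-3}{48}\log(1-\kappa q)\\
-\frac12\sum_{k=0}^{n-2-r}\binom{n-r-k}{2}\log C_k(q).
\end{multline*}
\end{Thm}

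Through the wall-crossing formula of Ciocan-Fontanine and Kim \cite{CK}, Theorem \ref{Main}
is equivalent to the formulas of Zinger \cite{Z} and Popa \cite{Popa} for genus one
Gromov-Witten invariants. Kim and Lho prove it by torus localization. They first establish a
quasimap analogue, for toric targets, of Givental's elliptic formula \cite{Giv}. They then
evaluate its vertex and loop terms using genus zero mirror symmetry, infinitesimally weighted
markings, and Popa's extension of the hypergeometric identities of Zagier and Zinger
\cite{ZZ}. A later proof by Li \cite{Li} uses the same localization, together with Zinger's
double $J$-functions.

The proof below uses none of these results. In particular it bypasses the toric formula of
\cite{KL}, which we do not reprove. Besides the construction of the moduli spaces, we quote
three standard tools: the Euler class description \eqref{Euler} of the virtual class,
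Mumford's formula \eqref{GRR}, and the rules for Fredholm determinants listed in
\S\ref{transfer}.

There are two steps. In \S\ref{cyclic} we compare the bundle whose Euler class gives the
invariant with a bundle that has a nowhere vanishing section. After a rescaling and a twist by
the Hodge class, their Chern classes differ only on the locus of nodal curves, where
everything splits into line bundles. This expresses the invariant by one contour integral
(Theorem \ref{Cyc}). In \S\ref{explicit} we write the integral as a sum of traces. Each
operator involved is a weighted substitution by a M\"obius transformation, plus an operator
of finite rank. The substitutions contribute a multiple of $\log(1-\kappa q)$, and the finite
rank parts contribute Wronskians of $I$.

\subsection{Acknowledgment of earlier ideas}
The relations in Proposition \ref{G0}(3) are those of the Chow ring of two-pointed genus zero
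quasimaps, proposed by Jinzenji \cite{Jin} and established by Saito \cite{Sai}. We prove the
version we need directly. The work closest in form to ours is that of Jinzenji and Kuwata
\cite{JK}. For hypersurfaces, our cyclic integrand without its regularization is one of the
four types of integrand in their conjectural formula for genus one Gromov-Witten invariants.
Exponentiating the boundary term of Mumford's formula is familiar from \cite{FP,CG}. The trace
\eqref{fixed} is the holomorphic fixed point formula, as used for transfer operators by Ruelle
\cite{Rue}, and \eqref{WA} is a Weinstein-Aronszajn determinant.

\section{Cyclic Elliptic Expression}\label{cyclic}

Fix $d\ge1$ and let $Q:=Q_{1,0}(\PP^{n-1},d)$. This is a proper Deligne-Mumford stack
\cite{MOP,CKM}. Its points are triples $(C,L,\sigma)$, where
\begin{itemize}
\item $C$ is a smooth genus one curve or a cycle of one or more rational curves;
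\item $L$ is a line bundle of degree $d$, positive on every component;
\item $\sigma\in H^0(C,L)^{\oplus n}$ has finitely many zeros, none of them at a node.
\end{itemize}
Let $\pi$ be the projection from the universal curve, and write $L$ also for the universal
line bundle. As $\omega_C$ is trivial, $H^1(C,L^l)=0$ for $l\ge1$. Hence $E_l:=\pi_*L^l$ is a
vector bundle of rank $ld$, and $Q$ is smooth over the stack of prestable curves, with
$\dim Q=nd$. The functoriality of virtual classes \cite{KKP} gives
\begin{equation}\label{Euler}
\deg[Q_{1,0}(X,d)]^{\vir}=\int_Q c_{nd}\Big(\bigoplus_aE_{l_a}\Big).
\end{equation}

We shall compute in the graded ring $R:=\CC[x_i: i\in\ZZ/d]$ and its completion. Let $\rho$
be the rotation $x_i\mapsto x_{i+1}$, and let
\[ z_i:=x_{i+1}-x_i,\qquad w_i:=z_{i-1}-z_i=2x_i-x_{i-1}-x_{i+1}. \]
Let $A$ be the list of the $n$ fractions $m/l_a$ with $1\le a\le r$ and $0\le m<l_a$. Define
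two elements of $R_{nd}$ by
\[ \Phi:=\prod_i\prod_{\alpha\in A}(x_i+\alpha z_i),\qquad \Phi_0:=\prod_ix_i^n. \]

\subsection{Genus zero theory}

Let $\cB$ parametrize points of $Q$ together with a node of $C$ and an ordering of its two
branches, and let $\iota:\cB\to Q$ be the forgetful map. The stack $\cB$ is smooth and proper
of dimension $nd-1$. Let $\psi,\psi'$ be the cotangent classes of the two branches.

\begin{Prop}\label{G0}
There are classes $x_i\in H^2(\cB)$, $i\in\ZZ/d$, with the following properties.
\begin{enumerate}
\item $x_0$ is the first Chern class of $L$ at the chosen node, $\psi=z_0$, and
$\psi'=-z_{-1}$.
\item The Chern roots of $\iota^*E_l$ are $lx_i+mz_i$, for $i\in\ZZ/d$ and $0\le m<l$.
\item $x_0^n=0$, and $x_i^nw_i=0$ for $i\ne0$.
\item $\int_\cB\Phi_0/x_0=1/d$, where $\Phi_0/x_0=x_0^{n-1}\prod_{i\ne0}x_i^n$.
\end{enumerate}
\end{Prop}

\begin{proof}
Separate the branches of the chosen node. This gives a family $\varpi$ of chains of rational
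curves over $\cB$, with sections $p,p'$ at the two ends. The sheaf $\omega_\varpi(p+p')$ has a
unique generator with residue $1$ along $p$. Dividing differentials of functions by this
generator defines an $\cO_\cB$-linear derivation $\xi$. On a component of a fiber,
$\xi=t\partial_t$, where the coordinate $t$ is $0$ at the special point on the side of $p$
and $\infty$ at the other one.

Locally $\xi$ lifts to an operator $\nabla$ on $L$ obeying the Leibniz rule, and two lifts
differ by a function. Since $R\varpi_*\cO=\cO_\cB$, there is a unique global lift acting by
zero on $L|_p$. It induces an endomorphism of each vector bundle $\varpi_*L^l$.

On a fiber, define the \emph{weight} of a special point to be the degree of $L$ on the part
of the chain between $p$ and that point. Consider a component joining points of weights
$v<v'$, and write sections of $L$ on it as polynomials in $t$ of degree at most $v'-v$. By
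induction along the chain, $\nabla=t\partial_t+v$ there. So $\nabla$ has the simple
eigenvalues $0,1,\dots,ld$ on the global sections of $L^l$. The eigenvector with eigenvalue
$j$ is a nonzero multiple of $t^{j-lv}$ on each component with $lv\le j\le lv'$, and is zero
on the others. As $\cB$ is reduced, we get a splitting into line bundles
\[ \varpi_*L^l=\bigoplus_{j=0}^{ld}\Theta^{(l)}_j. \]
Put $\Theta_i:=\Theta_i^{(1)}$ and $x_i:=c_1(\Theta_i)$. The assertions about maps of line
bundles below are checked on fibers, using this description of the eigenvectors.

(1) Evaluation identifies $\Theta_0$ with $L|_p$ and $\Theta_d$ with $L|_{p'}=L|_p$, so
$x_d=x_0$. Taking first derivatives identifies $\Theta_1$ with $L|_p\otimes T_p^*$ and
$\Theta_{d-1}$ with $L|_{p'}\otimes T_{p'}^*$.

(2) For $0\le i<d$ and $0\le m\le l$, multiplication
$\Theta_i^{l-m}\otimes\Theta_{i+1}^m\to\Theta^{(l)}_{li+m}$ is an isomorphism, because some
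component has $v\le i<i+1\le v'$. The bundle $\iota^*E_l$ is the kernel of the difference of
evaluations $\varpi_*L^l\to L^l|_p$, which removes the root $lx_d$.

(3) Let $\sigma_i$ be the component of $\sigma$ in $\Theta_i^{\oplus n}$. At a special point
of weight $i$ all other components vanish, so $\sigma_i\ne0$ whenever such a point exists.
In particular $\sigma_0$ vanishes nowhere, and $x_0^n=0$. For $0<i<d$, multiplication
\[ \Theta_{i-1}\otimes\Theta_{i+1}\longrightarrow\Theta^{(2)}_{2i}\cong\Theta_i^2 \]
is a section of a line bundle of class $w_i$. It vanishes only where the chain has a node of
weight $i$. So it has no common zero with $\sigma_i$, and $x_i^nw_i=0$.

(4) The integral counts the common zeros of $\sigma_1,\dots,\sigma_{d-1}$ and of $n-1$
coordinates of $\sigma_0$. As seen in (3), the chain is irreducible at such a zero. On an
irreducible chain, scale $t$ so that the gluing of $L$ matches the section $1$ at $p$ with
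the section $t^d$ at $p'$. Then $\sigma_d=\sigma_0$, and $t$ is determined up to the group
$\mu_d$ of $d$-th roots of unity. So the open substack of irreducible chains is
\[ \big[\{(\sigma_0,\dots,\sigma_{d-1})\in\CC^{nd}:\sigma_0\ne0\}/(\CC^*\times\mu_d)\big]. \]
Here our equations cut out one reduced point, with automorphism group $\mu_d$.
\end{proof}

From now on, elements of $R$ also stand for their images in $H^*(\cB)$.

\subsection{Regularized residues}

The functional $\int_\cB$ singles out the index $0$. We now express it by a functional that
is invariant under rotation. For $\eta>0$ put
\[ \ep:=4\sinh^2(\eta/2)=e^\eta+e^{-\eta}-2,\qquad w_i^\ep:=w_i+\ep x_i, \]
and define
\[ \Lambda(g):=\oint g\prod_i\frac{dx_i}{x_i^nw_i^\ep}\qquad\text{for }g\in R_{nd}. \]
Throughout, $\oint$ means that each variable runs over the unit circle, with a factor
$1/(2\pi\sqrt{-1})$ for each variable. All limits are taken as $\eta\to0+$.

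\begin{Prop}\label{Res}
We have
\begin{equation}\label{Phi0}
\Lambda(\Phi_0)=\frac1{4\sinh^2(d\eta/2)},
\end{equation}
and for every $\phi\in R_{nd-1}$,
\begin{equation}\label{limit}
\lim\Lambda(w_0\phi)=\int_\cB\phi-\frac{\phi(1,\dots,1)}{d^2}.
\end{equation}
\end{Prop}

\begin{proof}
If linear forms $\ell_0,\dots,\ell_{d-1}$ are the rows of a strictly diagonally dominant
matrix, then $\oint\prod dx_i/\ell_i$ is the inverse of its determinant. Indeed only $\ell_0$
has a zero in $|x_0|\le1$, and taking the residue there is a step of Gaussian elimination,
which preserves dominance.

The matrix of the $w_i^\ep$ has eigenvalues $2+\ep-\zeta-\zeta^{-1}$, $\zeta\in\mu_d$. Its
determinant is therefore $4\sinh^2(d\eta/2)=d^2\ep+O(\ep^2)$, which proves \eqref{Phi0}. Its
$d$ principal minors of size $d-1$ are equal, and their sum is the $\ep$-derivative of the
determinant. So each tends to $d$, and
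\[ \lim\Lambda(w_0^\ep\,\Phi_0/x_0)=1/d. \]
Also, $\Lambda$ kills every multiple of $x_i^nw_i^\ep$, since the integrand is then
holomorphic in $|x_i|\le1$.

The forms $x_0^n$ and $x_i^nw_i$ ($i\ne0$) vanish simultaneously only at the origin: at a
common zero we have $x_0=0$ and $\sum|z_i|^2=\sum\bar x_iw_i=0$. So they form a regular
sequence, and the quotient of $R$ by them has Hilbert series
$(1+\dots+t^{n-1})(1+\dots+t^n)^{d-1}$. In degree $nd-1$ the quotient is one-dimensional, and
by Proposition \ref{G0} it is spanned by $\Phi_0/x_0$. Thus for $\ep=0$ every $\phi$ can be
written as
\[ \phi=a\,\Phi_0/x_0+g_0x_0^n+\sum_{i\ne0}g_ix_i^nw_i^\ep \]
with $a\in\CC$ and homogeneous $g_i$. A continuous family of linear maps that is surjective
at $\ep=0$ has a continuous right inverse nearby. So such an expression exists for all small
$\ep$, with $a$ and the $g_i$ continuous in $\ep$. It follows that
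\begin{equation}\label{first}
\lim\Lambda(w_0^\ep\phi)=a(0)/d=\int_\cB\phi.
\end{equation}

The $w_i$ generate the ideal of the line $x_0=\dots=x_{d-1}$. Hence, in the same way,
\[ x_0\phi=a'\Phi_0+\sum_ig_i'w_i^\ep \]
with coefficients continuous in $\ep$ and $a'(0)=\phi(1,\dots,1)$. Each
$\Lambda(g_i'w_i^\ep)$ stays bounded, by \eqref{first} and rotation invariance. So
\eqref{Phi0} gives $\lim\ep\Lambda(x_0\phi)=\phi(1,\dots,1)/d^2$. Subtracting this from
\eqref{first} yields \eqref{limit}.
\end{proof}

\subsection{Genus one theory}

Put
\[ \nu:=\frac1{12}\sum_a\Big(l_a-\frac1{l_a}\Big)=\frac12\sum_{\alpha\in A}\alpha(1-\alpha). \]

\begin{Thm}\label{Cyc}
\[ \deg[Q_{1,0}(X,d)]^{\vir}
=\frac{\kappa^d}{2d}\Big(\frac N{24}-\frac\nu d+\lim\Lambda(\Phi-\Phi_0)\Big). \]
\end{Thm}

The proof rests on Mumford's form of the Grothendieck-Riemann-Roch theorem
(\cite[\S5]{Mum}; see also \cite{FP,CG}). It applies because $Q$ is smooth over the stack of
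prestable curves. Let $h:=c_1(L)$ and $\omega:=c_1(\omega_\pi)$, and consider the odd series
\[ b(z):=\frac1{e^z-1}-\frac1z+\frac12=\frac z{12}+O(z^3). \]
The formula states that
\begin{equation}\label{GRR}
\ch R\pi_*L^l=\pi_*\Big(e^{lh}\frac{\omega}{e^\omega-1}\Big)
+\frac12\iota_*\Big(e^{lx_0}\,\frac{b(\psi)+b(\psi')}{\psi+\psi'}\Big).
\end{equation}

\subsection{The proof of Theorem \ref{Cyc}}

Let $\lambda:=c_1(\pi_*\omega_\pi)$ be the Hodge class. Then $\omega=\pi^*\lambda$, since
$\omega_\pi$ is trivial on fibers, and the residue at the chosen node shows
$\iota^*\lambda=0$. The degree one part of \eqref{GRR} for $l=0$ and the projection formula
give
\begin{equation}\label{lambda}
\lambda=\tfrac1{24}\iota_*1,\qquad \lambda\cdot\iota_*(-)=0,\qquad \lambda^2=0.
\end{equation}
For a power series $\beta$, write
\[ \delta\beta:=\frac{\beta(z_{-1})-\beta(z_0)}{z_{-1}-z_0}, \]
the division being performed in two independent variables before substituting. By Proposition
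\ref{G0}(1), for $l\ge1$ formula \eqref{GRR} becomes
\begin{equation}\label{chE}
\ch E_l=(1-\lambda/2)\,\pi_*e^{lh}+\tfrac12\iota_*(e^{lx_0}\delta b).
\end{equation}

We compare two formal bundles of rank $nd$, specified by their Chern roots.
\begin{itemize}
\item The roots of $\cE$ are those of $E_{l_a}$ divided by $l_a$, for $a=1,\dots,r$.
\item The roots of $\cV$ are those of $E_1^{\oplus n}$, each increased by $N\lambda/(2n)$.
\end{itemize}
By \eqref{Euler}, the invariant is $\kappa^d\int_Qc_{nd}(\cE)$. The section $\sigma$ of
$E_1^{\oplus n}$ vanishes nowhere on $Q$, so $c_{nd}(E_1^{\oplus n})=0$. Hence
\eqref{lambda} and Proposition \ref{G0} give
\begin{equation}\label{V}
\int_Qc_{nd}(\cV)=\frac N{2n}\int_Q\lambda\,c_{nd-1}(E_1^{\oplus n})
=\frac N{48}\sum_i\int_\cB\Phi_0/x_i=\frac N{48d}.
\end{equation}
(The terms with $i\ne0$ are multiples of $x_0^n$.)

Dividing Chern roots by $l$ multiplies $\ch_j$ by $l^{-j}$. Since $\pi_*$ lowers degrees by
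one and $\iota_*$ raises them by one, this turns \eqref{chE} into
\[ (l-\lambda/2)\,\pi_*e^h+\tfrac12\iota_*(e^{x_0}\delta b_l),\qquad b_l(z):=b(z/l). \]
On the other hand $\ch\cV=(n+N\lambda/2)\ch E_1$. So $\pi_*e^h$ has the same coefficient
$n-r\lambda/2$ in $\ch\cE$ and in $\ch\cV$, and
\begin{equation}\label{geo}
\ch\cE-\ch\cV=\tfrac12\iota_*\chi,\quad\text{where }
\chi:=e^{x_0}\delta\beta,\quad\beta:=\sum_ab_{l_a}-nb.
\end{equation}

This identity has a counterpart in power series, with $\frac12\iota_*$ replaced by the
operator
\[ S(g):=\sum_{i\in\ZZ/d}\rho^i(w_0g). \]
Summing geometric series gives
$(e^z-1)\beta(z)=\sum_{\alpha\in A}e^{\alpha z}-n-\frac N2(e^z-1)$. Therefore
\begin{equation}\label{alg}
\begin{split}
S(\chi)&=\sum_ie^{x_i}\big(\beta(z_{i-1})-\beta(z_i)\big)
=\sum_ie^{x_i}(e^{z_i}-1)\beta(z_i)\\
&=\sum_{i,\alpha}e^{x_i+\alpha z_i}-n\sum_ie^{x_i},
\end{split}
\end{equation}
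as the terms with $N/2$ telescope.

We pass to total Chern classes by $\log c=\sum_{j\ge0}(-1)^jj!\ch_{j+1}$. Let $\chi_j$ be the
degree $j$ part of $\chi$, and put
\begin{gather*}
\theta:=\sum_{j\ge0}(-1)^jj!\,\chi_j,\qquad P:=\prod_{i,\alpha}(1+x_i+\alpha z_i),\\
P_0:=\prod_i(1+x_i)^n,\qquad Y:=\log(P/P_0).
\end{gather*}
Then \eqref{geo} and \eqref{alg} say that
\[ \log\big(c(\cE)/c(\cV)\big)=\tfrac12\iota_*\theta,\qquad Y=S(\theta). \]
By Proposition \ref{G0}(2), $\iota^*c(\cE)=P$ and $\iota^*c(\cV)=P_0$. Now exponentiate both
identities. For the first use the projection formula, and for the second use the linearity of
$S$ over $\rho$-invariant series. With $\Psi:=\theta P_0\cdot(e^Y-1)/Y$, we obtain
\[ c(\cE)-c(\cV)=\tfrac12\iota_*\Psi,\qquad P-P_0=S(\Psi). \]
Let $\phi$ be the degree $nd-1$ part of $\Psi$. In degree $nd$, using \eqref{V}, we find
\begin{equation}\label{top}
\int_Qc_{nd}(\cE)=\frac N{48d}+\frac12\int_\cB\phi,\qquad \Phi-\Phi_0=S(\phi).
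\end{equation}

When all the $x_i$ equal $x$, we have $Y=0$ and $\chi=\beta'(0)e^x=-\nu e^x$. Then
$\theta=-\nu/(1+x)$ and $\Psi=-\nu(1+x)^{nd-1}$, so $\phi(1,\dots,1)=-\nu$. By the rotation
invariance of $\Lambda$ and Proposition \ref{Res},
\[ \lim\Lambda(\Phi-\Phi_0)=d\,\lim\Lambda(w_0\phi)=d\int_\cB\phi+\frac\nu d. \]
Substituting this in the first equation of \eqref{top} proves the theorem. \qed

\section{Explicit Computations}\label{explicit}

It remains to evaluate $\Lambda(\Phi)$. This takes no further geometry.

\subsection{Birkhoff factorization and Wronskians}

Let $[u^j]$ denote the coefficient of $u^j$. For $k\ge1$ put
\[ W_k:=\det\big([u^j](u+D)^iI\big)_{0\le i,j<k}. \]
By \eqref{Birk} and the Leibniz rule, $C_0\cdots C_{i-1}B_i$ equals $(u+D)^iI$ plus a
$\QQ[[q]]$-linear combination of the $(u+D)^{i'}I$ with $i'<i$. The matrix $([u^j]B_i)$ is
triangular with diagonal entries $C_i$. Hence $W_k=\prod_{i<k}C_i^{k-i}$, and
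\begin{equation}\label{Wr}
\sum_{k=1}^{N-1}\log W_k=\sum_{i=0}^{N-2}\binom{N-i}2\log C_i.
\end{equation}

\subsection{Transfer operators}\label{transfer}

Let
\[ f(s):=\prod_{\alpha\in A}(1-\alpha+\alpha s),\qquad \gamma(s):=\frac1{2+\ep-s}. \]
The map $\alpha\mapsto1-\alpha$ permutes the $N$ nonzero members of $A$, so
$f(s)=s^Nf(1/s)$. The M\"obius transformation $\gamma$ sends the closed unit disc into the
punctured open disc. Its fixed points are $\tau:=e^{-\eta}$ and $1/\tau$, and
$\gamma'(\tau)=\tau^2$. We write $\gamma_m$ for its $m$-th iterate.

Substitute $s_i=x_{i+1}/x_i$. Then $\Lambda(\Phi)$ is the average of
\[ \prod_{i\in\ZZ/d}\frac{f(s_i)}{2+\ep-s_i-s_{i-1}^{-1}} \]
over the subtorus $\prod s_i=1$ of the torus $|s_0|=\dots=|s_{d-1}|=1$. This function is
analytic on the whole torus. So the average is the absolutely convergent sum of its Fourier
coefficients of index $(k,\dots,k)$,
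\[ T_k:=\oint\prod_i\frac{s_i^{-k}f(s_i)}{2+\ep-s_i-s_{i-1}^{-1}}\,\frac{ds_i}{s_i},
\qquad k\in\ZZ. \]
The substitution $s_i\mapsto1/s_{-i}$ shows that $T_k=T_{N-k}$. Hence
\begin{equation}\label{sumT}
\Lambda(\Phi)=\sum_{k\le N-1}T_k+\sum_{k\le0}T_k.
\end{equation}

We use the following standard facts \cite{Sim}. An operator $K$ on $L^2$ of the circle with
smooth kernel is of trace class, and its trace is the integral of the kernel over the
diagonal. For small $y$,
\[ \log\det(1-yK)=-\sum_{d\ge1}\frac{y^d}d\tr K^d. \]
Fredholm determinants are multiplicative, and $\det(1+UV)=\det(1+VU)$ when $U$ is bounded
and $V$ is of trace class.

Fix $k$ and write $F(s):=s^{-k}f(s)$. Define two operators, independent of $d$, by
\begin{align*}
(K_kg)(s)&:=\oint\frac{\gamma(s)F(s')}{s'-\gamma(s)}\,g(s')\,ds',\\
(M_kg)(s)&:=\oint\frac{\gamma(s)F(\gamma(s))}{s'-\gamma(s)}\,g(s')\,ds'.
\end{align*}
Since
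\[ \frac{1}{(2+\ep-s-1/s')\,s'}=\frac{\gamma(s)}{s'-\gamma(s)}, \]
we have $T_k=\tr K_k^d$. Both operators take values in the Hardy space $\cH$ of the disc, so
their traces and determinants can be computed on $\cH$.

For a function $g$ on the disc that is holomorphic except for a possible pole at $0$, let
$\Pi g$ be its polar part, and let $Jg:=\gamma\cdot(g\circ\gamma)\in\cH$. By Cauchy's
formula, on $\cH$ we have
\begin{equation}\label{KM}
M_k=JF,\qquad K_k=M_k-J\Pi F,
\end{equation}
where $F$ acts by multiplication. For $k\le0$ there is no polar part, and
$T_k=\tr M_k^d$. So \eqref{sumT} becomes
\begin{equation}\label{split}
\begin{gathered}
\Lambda(\Phi)=\mathbf{Fix}+\sum_{k=1}^{N-1}\big(\tr K_k^d-\tr M_k^d\big),\\
\text{where }\ \mathbf{Fix}:=\sum_{k\le N-1}\tr M_k^d+\sum_{k\le0}\tr M_k^d.
\end{gathered}
\end{equation}

\subsection{Fixed point terms}

The kernel of $M_k^d$ is
\[ \frac{\prod_{m=1}^d\gamma_m(s)F(\gamma_m(s))}{s'-\gamma_d(s)}. \]
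On the diagonal $s'=s$, its only pole in the disc is $\tau$. Hence
\begin{equation}\label{fixed}
\tr M_k^d=\frac{\tau^{(1-k)d}f(\tau)^d}{1-\tau^{2d}}.
\end{equation}
Summing the two geometric series gives
\begin{align*}
\mathbf{Fix}&=\frac{f(\tau)^d\,(\tau^{(2-N)d}+\tau^d)}{(1-\tau^d)(1-\tau^{2d})}\\
&=\big(\tau^{-N/2}f(\tau)\big)^d\,\frac{\cosh((N-1)d\eta/2)}{2\sinh(d\eta/2)\sinh(d\eta)}.
\end{align*}
We have $\sum_{\alpha\in A}\alpha=N/2$ and
\[ \log(1-\alpha+\alpha\tau)=-\alpha\eta+\tfrac12\alpha(1-\alpha)\eta^2+O(\eta^3). \]
So $\tau^{-N/2}f(\tau)=1+\nu\eta^2+O(\eta^3)$, and
\[ \mathbf{Fix}=\frac1{d^2\eta^2}+\frac\nu d+\frac{(N-1)^2}8-\frac5{24}+O(\eta). \]
By \eqref{Phi0}, $\Lambda(\Phi_0)=1/(d\eta)^2-1/12+O(\eta^2)$. Therefore
\begin{equation}\label{Fix}
\lim\big(\mathbf{Fix}-\Lambda(\Phi_0)\big)=\frac\nu d+\frac{N(N-2)}8.
\end{equation}

\subsection{Polar terms}

\begin{Prop}\label{Polar}
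For $k\ge1$,
\[ \lim\big(\tr K_k^d-\tr M_k^d\big)=-d\,\kappa^{-d}\,[q^d]\log W_k. \]
\end{Prop}

\begin{proof}
The operator $J\Pi F$ in \eqref{KM} factors through the span $\cP$ of $s^{-1},\dots,s^{-k}$.
So, as power series in $q$,
\begin{equation}\label{WA}
\begin{split}
\frac{\det(1-\kappa qK_k)}{\det(1-\kappa qM_k)}
&=\det\nolimits_\cP\big(1+\kappa q\,\Pi F(1-\kappa qJF)^{-1}J\big)\\
&=\det\nolimits_\cP\Big(\sum_{m\ge0}q^m\,\Pi(\kappa FJ)^m\Big).
\end{split}
\end{equation}
It suffices to show that the right side tends to $W_k$ coefficientwise, and then to take
logarithms.

Introduce the coordinate $u$ by $s=u/(u+1)$. At $\ep=0$ we have $\gamma(s)=(u+1)/(u+2)$, so
$\gamma$ is the translation $u\mapsto u+1$. In particular, for $j\ge1$ the iterate
$\gamma_j(s)$ is holomorphic in $(s,\ep)$ near $(0,0)$, with nonzero value $j/(j+1)$ at that
point. The matrix entries of $\Pi(FJ)^m$ on $\cP$ are thus continuous at $\ep=0$, and we may
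set $\ep=0$.

Then
\[ \kappa f(s)=\frac{\prod_a\prod_{j=1}^{l_a}(l_au+j)}{(u+1)^n}=:\varphi(u), \]
and $[q^m]I=\varphi(u)\varphi(u+1)\cdots\varphi(u+m-1)$. For any rational function $G$,
\[ \kappa FJ\Big(\frac{u+1}{u^k}\,G(u)\Big)=\frac{u+1}{u^k}\,\varphi(u)\,G(u+1). \]
Put $e_i:=(u+1)u^{i-k}$. Iterating with $G=u^i$ gives
\[ \sum_{m\ge0}q^m(\kappa FJ)^me_i=\frac{u+1}{u^k}\,(u+D)^iI
=\sum_{j\ge0}\big([u^j](u+D)^iI\big)\,e_j. \]
The functions $e_j=s^{-1}(s^{-1}-1)^{k-1-j}$ with $0\le j<k$ form a basis of $\cP$, while
those with $j\ge k$ are regular at $s=0$. So in this basis the matrix in \eqref{WA} is the
one defining $W_k$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

By \eqref{split}, \eqref{Fix} and Proposition \ref{Polar},
\[ \lim\Lambda(\Phi-\Phi_0)
=\frac\nu d+\frac{N(N-2)}8-d\,\kappa^{-d}\,[q^d]\sum_{k=1}^{N-1}\log W_k. \]
Insert this in Theorem \ref{Cyc}. The terms $\nu/d$ cancel, leaving
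\[ \deg[Q_{1,0}(X,d)]^{\vir}
=\frac{3N^2-5N}{48}\,\frac{\kappa^d}d-\frac12\,[q^d]\sum_{k=1}^{N-1}\log W_k. \]
Multiply by $q^d$, sum over $d$, and apply \eqref{Wr}. Since $3N^2-5N=3(N-1)^2+N-3$ and
$N=n-r$, the result is Theorem \ref{Main}. \qed

\begin{Rmk}
Two identities of \cite{ZZ,Popa} that enter the earlier proofs come out of this one as
consequences. Put $W_k:=1$ for $k\le0$. By \eqref{fixed} and Proposition \ref{Polar}, the
symmetry $T_k=T_{N-k}$ gives $W_k=(1-\kappa q)^{N/2-k}W_{N-k}$ for all $k$. Dividing
consecutive instances,
\[ (C_0\cdots C_k)(C_0\cdots C_{N-1-k})=(1-\kappa q)^{-1},\qquad -1\le k\le N. \]
Hence $C_0\cdots C_N=(1-\kappa q)^{-1}$, and $C_k=C_{N-k}$ for $0\le k\le N$.
\end{Rmk}

\end{document}
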